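# Chiral higher-spin symmetry of the celestial twistor sphere to all loop orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tran showed that the chiral algebras of anomaly-free twistorial higher-spin theories are associative to first order in the quantum correction. We extend this to all orders for the holomorphic Chern–Simons theories with gauge, gravitational and Moyal–Weyl interactions, which include chiral higher-spin gravity. The full OPE has a closed form: it is a simple pole whose residue is a matrix element of an angle-ordered exponential of the currents. We prove associativity by constructing a vertex algebra in which the regularized helicity sum commutes with every operator product. No axionic currents are needed. We also show that this is the only associative OPE obeying the selection rules of the bulk/defect diagrams, and that all correlation functions of the currents on the sphere vanish.

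## 1 Introduction

A holomorphic theory on twistor space induces a chiral algebra on each twistor line [1]. Quantum corrections make its OPE nonlinear, and they spoil associativity when the bulk theory is anomalous [2, 3]. For chiral higher-spin theories, associativity at the classical level is well understood [4, 5].

Tran [6] studied the first quantum correction for the twistorial higher-spin theories of [7, 8]. When the helicity spectrum is $\mathbb Z$, $2\mathbb Z$ or $2\mathbb Z+1$, the obstruction carries a factor $\sum_h1$, which zeta-function regularization sets to zero. His Theorem on anomaly-free theories concludes that these algebras are associative to first order. It leaves open what the higher corrections are, whether they are associative, and whether the regularization remains consistent when infinite sums are nested.

All-order results exist for lower spins. Zeng [9] obtained the terms with the largest number of currents by homotopy transfer, with explicit coefficients for gauge theory. Fernández and Paquette [10] found the full OPE of self-dual Yang–Mills theory with anomaly-cancelling matter. Charanya, Morales and Paquette [11] treated the $\mathcal N=4$ theory, where only simple poles occur. Both [10] and [11] take the existence of an associative algebra from Koszul duality and solve for its coefficients, and [10] leaves gravity open. One-loop formulas appear in [12, 13], and a treatment by nonlinear Lie conformal algebras in [14].

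In this work we solve the all-order problem for the higher-spin Chern–Simons theories, including those with arbitrarily many derivatives. For currents with colours $A,B$ and dotted spinors $a,b$, the answer is

$$
J(A;a)(z)\,J(B;b)(0)\sim\frac1{\hbar z}\Big\langle B_b,\ \mathrm P\exp\Big(\hbar\int_{\angle(a,b)}\mathrm d^2v\ \mathrm{ad}\,x(v)\Big)A_a\Big\rangle. \tag{1.1}
$$

Here $x(v)$ is the current viewed as an element of the colour-kinematic Lie algebra. The integral runs over the sector between $a$ and $b$, and factors are ordered by angle. Angle-ordered products are borrowed from wall-crossing [15], and Poisson brackets on such data are familiar for Stokes matrices [16]. Nonlinear deformations of the underlying Lie algebras are also known in the form of deformed double current algebras [17, 18]. Our contribution is the uniform formula (1.1), a direct proof of its associativity, and a consistent treatment of the infinite spectrum.

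The paper is organized as follows.

- Section 2 reviews the theories and the selection rules for their OPEs.
- Section 3 gives the OPE. The main results are all-order associativity (Theorem 3.4) and uniqueness (Theorem 3.5).
- Section 4 shows that the correlation functions vanish.
- Section 5 discusses the scope of the results. Three appendices contain the longer proofs.

## 2 Review

### 2.1 Holomorphic twistorial higher-spin theories

We use coordinates $(z,w^1,w^2)$, with the celestial twistor sphere at $w=0$. The dotted Lorentz group $SL_2$ acts on $w$, and $[ab]=a_1b_2-a_2b_1$.

Let $\mathfrak k$ be a finite-dimensional colour space with a nondegenerate symmetric form $(\,,)$ and dual bases $e_\alpha,e^\alpha$. For $A\in\mathfrak k$ write $A_a=Ae^{a\cdot w}$, and call $a$ the momentum. The interactions have the form

$$
[A_a,B_b]=\sum_{p\ge0}\frac{[ab]^p}{p!}\,\mu_p(A,B)_{a+b}. \tag{2.1}
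$$

There are three cases [6, 7].

| Case | $\mathfrak k$ | Nonzero $\mu_p$ |
|---|---|---|
| (YM) | semisimple Lie algebra | $\mu_0(A,B)=[A,B]$ |
| (GR) | $\mathbb C$ | $\mu_1(A,B)=AB$ |
| (MW) | $\mathrm{Mat}_N$ with the trace form | $\mu_p(A,B)=AB-(-1)^pBA$ |

Case (MW) is chiral higher-spin gravity. We call (GR), and (MW) with $N=1$, *colourless*.

The $A_a$ with real $a$ span a Lie algebra $\mathfrak h=\bigoplus_{a\in\mathbb R^2}\mathfrak h_a$. It has the invariant form $\langle A_a,B_b\rangle$, equal to $(A,B)$ if $a+b=0$ and zero otherwise. Expanding (2.1) in $a,b$ gives a Lie algebra $\mathfrak h_{\rm soft}=\mathfrak k\otimes\mathbb C[w]$. We call the degree in $w$ the *soft degree*.

**Spectrum.** Fix $d\in\{1,2\}$ and an orthogonal decomposition $\mathfrak k=\bigoplus_{i\in\mathbb Z/d}\mathfrak k^i$ with

$$
\mu_p(\mathfrak k^i,\mathfrak k^j)\subset\mathfrak k^{\,i+j-1-p}. \tag{2.2}
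$$

Fields of helicity $h$ take values in $\mathfrak k^{h}$. The choice $d=1$ gives the spectrum $\mathbb Z$. For $d=2$ there are three possibilities:

- (YM) with $\mathfrak k=\mathfrak k^1$ has spectrum $2\mathbb Z+1$.
- The colourless cases with $\mathfrak k=\mathfrak k^0$ have spectrum $2\mathbb Z$.
- (MW) with $\mathfrak k^i=\{A:A^T=(-1)^iA\}$, for an orthogonal or symplectic transposition, gives the $O(N)$ and $USp(N)$ theories.

### 2.2 Currents and selection rules

For $A\in\mathfrak k^h$ and $f$ homogeneous of degree $k$, there is a soft current $J[h](A\otimes f)$ of conformal weight $\Delta=h-k/2$. Its generating function is $J[h](A;a)=\sum_kJ[h](A\otimes(a\cdot w)^k)/k!$. The classical OPE [6] is

$$
J[h](A;a)(z)\,J[h'](B;b)(0)\sim\frac1z\sum_p\frac{[ab]^p}{p!}\,J[h+h'-1-p](\mu_p(A,B);a+b). \tag{2.3}
$$

Corrections come from bulk/defect diagrams with two external legs. A loop inside the bulk carries a free helicity sum, and as in [6] we use

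$$
\sum_{h\in i+d\mathbb Z}1=0. \tag{2.4}
$$

The diagrams that remain at order $\hbar^n$ are bulk trees with $n+1$ vertices and $n+1$ legs on the defect. These are the $n$-loop diagrams in which every loop closes through the defect.

Scaling arguments, as in [10], fix their form. Under a rescaling of $z$, the constant $\hbar$ scales as $z$ and a current as $z^{-1}$. Hence $\hbar^nJ^{n+1}$ can only appear with a simple pole and without $z$-derivatives. Rescaling $w$ shows that such a term lowers the soft degree by $2n+2p$, where $p$ is the total number of square brackets in the vertices. The total helicity is then fixed by the conformal weight.

We can therefore drop the helicity labels and encode the OPE in a skew bracket $\pi'=\sum_n\hbar^n\pi'_n$ on the polynomial ring $P=\mathrm{Sym}(\mathfrak h_{\rm soft})$. We write its generators as $J(A\otimes f)$ and extend brackets by the Leibniz rule. Put

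$$
x(v)=\sum_\alpha J(e_\alpha;v)\,(e^\alpha)_{-v},\qquad\text{so that}\quad\langle x(v),A_v\rangle=J(A;v).
$$

The diagrams obey three rules.

**(F1)** $\pi'_0$ is the bracket of $\mathfrak h_{\rm soft}$. Each $\pi'_n$ has degree $n+1$ in the currents, is $SL_2$-covariant, and conserves conformal weight modulo $d$.

**(F2)** $\pi'_n$ lowers the soft degree by at least $2n$. In the colourless cases every vertex contains a square bracket, and it lowers the degree by at least $4n+2$.

**(F3)** There is a kernel $K$, the same for all theories, with
$$
\pi'_1(A_a,B_b)=K_{a,b}\big[\,v\mapsto\langle B_b,[x(a+b-v),[x(v),A_a]]\rangle\,\big].
$$
It maps polynomials of degree $m$ in $v$ linearly and $SL_2$-covariantly to polynomials of degree $m+2$ in $(a,b)$.

Rule (F3) holds because the Jacobi identity reduces every four-leg tree to this form, and the vertices only multiply a scalar integral by functions of conserved momenta.

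## 3 Chiral higher-spin algebras to all orders

### 3.1 The all-order bracket

Let $\Omega_n$ be the set of $(s_j,t_j)_{j=0}^n$ with

$$
s_j,t_j>0,\qquad\sum_js_j=\sum_jt_j=1,\qquad\frac{t_0}{s_0}<\dots<\frac{t_n}{s_n}.
$$

Give it the measure $\prod_{j=1}^n\mathrm ds_j\,\mathrm dt_j$, with $\Omega_0$ a point of mass one. Set $v_j=s_ja+t_jb$ and define $\pi=\sum_n\hbar^n\pi_n$ by

$$
\boxed{\ \pi_n(A_a,B_b)=[ab]^n\int_{\Omega_n}\big\langle B_b,\ \mathrm{ad}\,x(v_n)\cdots\mathrm{ad}\,x(v_0)\,A_a\big\rangle\ } \tag{3.1}
$$

The brackets of soft currents are the Taylor coefficients in $a,b$. Each is a finite sum, since every $\hbar$ and every derivative vertex brings a factor $[ab]$. For real momenta with $[ab]>0$ we have $\mathrm d^2v_j=[ab]\,\mathrm ds_j\mathrm dt_j$. This gives (1.1), with the pairing read as a momentum delta function.

Exchanging the two arguments reverses the order of the $v_j$. It produces $(-1)^n$ from $[ab]^n$ and $(-1)^{n+1}$ from transposing the adjoint actions, so $\pi$ is skew. It obeys (F1)–(F3) by inspection and by (2.2).

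For example, in case (GR),

$$
\pi=[ab]\,J(a+b)+\hbar[ab]^3\!\!\int\limits_{0<t<s<1}\!\!\mathrm ds\,\mathrm dt\;t(1-s)\,J(sa+tb)\,J\big((1-s)a+(1-t)b\big)+O(\hbar^2).
$$

**Theorem 3.1.** *The bracket $\pi$ satisfies the Jacobi identity. This holds for every Lie algebra of the form (2.1) for which $\langle\,,\rangle$ is invariant.*

*Proof.* See Appendix A. ∎

### 3.2 Helicity sums and quantum associativity

Restoring the helicities turns each monomial in (3.1) into an infinite sum of normally ordered products. We first say precisely what associativity means for such an OPE.

**Composite operators.** Let $\mathcal P$ be the ring of polynomials without constant term in the symbols $\partial^jJ(A\otimes f)$. For $A\in\mathfrak k^i$ and $\deg f=k$, give this symbol the class $i-k/2+j$ modulo $d$, and let classes add under products.

Let $R$ be the span of the symbols $F_\Delta$. Here $F\in\mathcal P$ has a definite class, $\Delta\in\frac12\mathbb Z$ lies in that class, and $F_\Delta$ is linear in $F$. Set $\partial(F_\Delta)=(\partial F)_{\Delta+1}$. The elementary currents are $J[h](A\otimes f)=J(A\otimes f)_{h-k/2}$. A bracket $\pi'$ obeying (F1) and (F2) defines the OPE

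$$
J(X)_\Delta(z)\,J(Y)_{\Delta'}(0)\sim\frac1z\,\pi'(X,Y)_{\Delta+\Delta'-1}(0),\qquad X,Y\in\mathfrak h_{\rm soft}. \tag{3.2}
$$

**Definition 3.2.** A *regularized sum* on a vertex algebra $V$ is a linear map $\sum'_m$ from a space of sequences $\mathbb Z\to V$ to $V$, with these properties.

1. It is the ordinary sum on finitely supported sequences and is zero on constant sequences.
2. Its domain and its values are invariant under $m\to m+1$ and $m\to-m$.
3. Its domain is closed under the termwise operations $X\mapsto\partial X$, $Y_{(j)}X$ and $X_{(j)}Y$, for all $Y\in V$ and $j\in\mathbb Z$. It commutes with these operations.

The OPE (3.2) is *associative* if, for every $\hbar\in\mathbb C$, it holds in a vertex algebra $V$ that contains the $\mathbb C[\partial]$-module $R$ and has a regularized sum, such that

$$
{\sum_m}'\ :\!F_{\Delta+dm}\,G_{\Delta'-dm}\!:\ =(FG)_{\Delta+\Delta'}\qquad(F,G\in\mathcal P) \tag{3.3}
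$$

and symmetrized normally ordered products identify $\mathrm{Sym}(R)$ with $V$.

By (3.3), $F_\Delta$ is the regularized sum of normally ordered products of elementary currents over all helicities of total weight $\Delta$. The result is independent of ordering and bracketing. Property 3 says that all OPEs of these sums can be computed term by term. The last condition excludes both extra currents and relations.

**Proposition 3.3.** *The OPE (3.2) is associative if and only if $\pi'$ satisfies the Jacobi identity.*

*Proof.* See Appendix B. ∎

To write out the result, let $\sigma_j=(1-\sum_{i<j}s_i)\,t_j+(\sum_{i<j}t_i)\,s_j$. Then $[a-v_0-\dots-v_{j-1},\,v_j]=\sigma_j[ab]$ is the square bracket at the $j$-th vertex.

**Theorem 3.4.** *For each theory of Section 2.1, the following OPE is associative to all orders in $\hbar$, without additional currents:*

$$
\begin{aligned}
J[h](A;a)(z)\,J[h'](B;b)(0)\sim{}&\frac1z\sum_{n\ge0}\ \sum_{p_0,\dots,p_n\ge0}\hbar^n[ab]^{n+p}\int_{\Omega_n}\prod_{j=0}^n\frac{\sigma_j^{p_j}}{p_j!}\\
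&\times\big(B,\ \mu_{p_n}(e^{\alpha_n},\dots\mu_{p_0}(e^{\alpha_0},A)\dots)\big)\\
&\times{\sum}'\ :\!J[h_0](e_{\alpha_0};v_0)\cdots J[h_n](e_{\alpha_n};v_n)\!:(0).
\end{aligned} \tag{3.4}
$$

*Here $p=\sum_jp_j$, colour indices are summed, and $\sum'$ runs over $h_0+\dots+h_n=h+h'-1-n-p$.*

*Proof.* Inserting (2.1) into (3.1) turns (3.2) into (3.4). Apply Theorem 3.1 and Proposition 3.3. ∎

**The first correction.** The term $n=0$ is (2.3). In the OPE of $J[1](A\otimes w^1)$ with $J[1](B\otimes w^2)$, the term $n=1$ is

$$
\frac{\hbar}{2z}\,\big(B,[e^\beta,[e^\alpha,A]]\big)\ {\sum_h}'\ :\!J[h](e_\alpha\otimes1)\,J[-h](e_\beta\otimes1)\!:. \tag{3.5}
$$

This has the structure of the double-current term of [6] at $s_2=s_3=1$. We neither use nor reproduce the coefficients given there for general $s_2,s_3$. In particular, $SL_2$ covariance excludes that component when $s_2\ne s_3$.

**The value of the sum.** The rule (2.4) is essential, as the argument of [2] shows. Take a coloured theory with spectrum $\mathbb Z$ and suppose that $\sum'_h1=\nu$. Put $A=B=X$ in (3.5), and allow additional terms linear in the currents and their first derivatives.

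The current $C=J[1](X\otimes1)$ has a regular OPE with both currents on the left, so $C_{(1)}$ must annihilate the residue. Apply $C_{(1)}$ and pair the colour of the result with $X$. The linear terms give $(X,[X,\cdot\,])=0$, while (3.5) gives $\frac12\hbar\nu\,\mathrm{tr}(\mathrm{ad}_X^4)$. Hence $\nu=0$ when $\hbar\ne0$.

### 3.3 Uniqueness

As for Yang–Mills theory [10], associativity fixes the higher corrections.

**Theorem 3.5.**

*(i) In each theory, an associative OPE obeying (F1) and (F2) is determined by its first-order term.*

*(ii) Suppose that OPEs obeying (F1)–(F3) are associative in all the theories. Then they are given by (3.4), with $\hbar$ replaced by $\lambda\hbar$ for a single constant $\lambda$.*

*Proof.* (i) By Proposition 3.3 we are comparing two Poisson brackets. Suppose that they first differ at order $n\ge2$, by $\gamma$. Subtracting their Jacobi identities at that order gives

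$$
\sum_{\rm cyclic}\Big(\pi_0\big(X,\gamma(Y,Z)\big)+\gamma\big(X,[Y,Z]\big)\Big)=0 .
$$

So $\mathfrak n=\{X:\gamma(X,\cdot)=0\}$ is a Lie subalgebra of $\mathfrak h_{\rm soft}$.

By (F2), $\gamma$ lowers the soft degree by at least $2r$, where $r=2$ in the coloured cases and $r=5$ in the colourless ones. Inputs of degrees $k,l$ contain only $SL_2$ spins $\ge|k-l|/2$. The output contains only spins $\le(k+l)/2-r$. These conditions are incompatible for $k<r$, so $\mathfrak n$ contains all elements of degree less than $r$.

These elements generate $\mathfrak h_{\rm soft}$:

- In the coloured cases, $[A\otimes\ell^k,B\otimes\ell]=[A,B]\otimes\ell^{k+1}$ for linear $\ell$. Powers of linear forms span $\mathbb C[w]$, so we obtain $[\mathfrak k,\mathfrak k]\otimes\mathbb C[w]$. In case (MW), the trace parts follow from $[A\otimes w^1,A\otimes f]=2A^2\otimes\partial f/\partial w^2$ with $A$ traceless and $\mathrm{tr}A^2\ne0$.
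- In the colourless cases, the bracket of $(w^1)^k$ with $(w^1)^2w^2$ is a nonzero multiple of $(w^1)^{k+1}$ for $k\ge1$. The quadratic polynomials act irreducibly in each degree.

Hence $\gamma=0$.

(ii) Appendix C shows that $\pi'_1=\lambda\pi_1$. Now apply (i). ∎

The one-loop diagram computations of [2, 12] show that $\lambda\ne0$, so it only normalizes $\hbar$.

## 4 Higher-spin correlation functions

It was argued in [6], from computations through two loops, that chiral higher-spin gravity leaves no imprint on the celestial twistor sphere. We now prove an all-order statement of this kind.

By a system of correlation functions we mean permutation-symmetric, multilinear rational functions $\langle F^1_{\Delta_1}(z_1)\cdots F^n_{\Delta_n}(z_n)\rangle$ with $F^i\in\mathcal P\cap P$. Their only poles are at coincident points, as prescribed by the OPE. They are regular at infinity, so they decay as $z^{-2\Delta}$ in the position of a current of weight $\Delta$.

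**Theorem 4.1.** *For the OPE (3.4), every correlation function that contains an elementary current vanishes, to all orders in $\hbar$.*

*Proof.* Each generator $J(X)$ is a sum of brackets $\pi(Y,Y')$ that receive no quantum correction.

- In case (YM), take $Y$ of soft degree zero. The factor $[ab]^n$ removes all corrections, and $\mathfrak k=[\mathfrak k,\mathfrak k]$.
- In the other cases, take $Y=1\otimes w^1$. For $n\ge1$, both $[ab]^n$ and $[x(v_0),1_a]$ vanish at $a=0$, so $\pi_n(1_a,\cdot)$ has no term linear in $a$. Thus $Y$ acts as a nonzero multiple of $\partial/\partial w^2$, which is surjective.

Suppose that the first of the $n$ insertions is $J(X)_{\Delta_1}(z_1)$. Replace it by $J(Y)_\Delta(z)\,J(Y')_{\Delta'}(z_1)$, with $\Delta+\Delta'-1=\Delta_1$ and $2\Delta>n$. The spectrum allows this choice.

By (B.1), the resulting function of $z$ has at most simple poles at $z_1,\dots,z_n$. It decays faster than $z^{-n}$, so it is zero. Its residue at $z_1$, summed over the pairs $(Y,Y')$, is the original correlation function. ∎

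This is a celestial form of Weinberg's soft argument [19]. The nonzero Parke–Taylor-type functions in [6] contain no helicity above $+1$. The theorem shows that they do not extend to the full algebra.

## 5 Discussion

We have given the OPE of the anomaly-free higher-spin Chern–Simons theories in closed form and proved that it is associative to all orders. Gauge, gravitational and Moyal–Weyl interactions share one formula and differ only in the Lie algebra $\mathfrak h$.

The results have three limits. First, we did not evaluate higher-loop Feynman integrals. The link to the bulk/defect diagrams is through the rules (F1)–(F3) and Theorem 3.5, while Theorems 3.1, 3.4 and 4.1 are independent of those diagrams. Second, we have shown that (2.4) extends to a consistent summation at all orders, but we have not derived it from a microscopic regulator. Third, we have not treated BF-type theories, whose helicity sums are semi-infinite, or the axionic extensions of [6]. Theorem 3.1 still applies to their colour-kinematic algebras and may be a useful starting point.

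## Appendix A. The Jacobi identity

Write $\delta_C=\pi(C_c,\cdot)$. We must show that

$$
\delta_C\pi(A_a,B_b)+\delta_A\pi(B_b,C_c)+\delta_B\pi(C_c,A_a)=0. \tag{A.1}
$$

**Reduction to finite configurations.** It suffices to evaluate (A.1) at points where only finitely many soft currents are nonzero. Then $J(A;v)$ is polynomial in $v$. Each order in $\hbar$ is an entire function of $a,b,c$, and the Leibniz rule may be applied under the integrals. We can therefore take $a,b,c$ real, with polar angles $\theta_a<\theta_b<\theta_c<\theta_a+\pi$.

For real independent $c,v$, put $\epsilon=\mathrm{sgn}[cv]$. Formula (3.1) reads

$$
\hbar\,\delta_Cx(v)=\epsilon\sum_{k\ge1}(\epsilon\hbar)^k\int\prod_{i=1}^k\mathrm d^2u_i\ \delta^2\Big(\sum_iu_i-c-v\Big)\,\mathrm{ad}\,x(u_k)\cdots\mathrm{ad}\,x(u_1)\,C_c. \tag{A.2}
$$

The $u_i$ lie in the sector between $c$ and $v$, ordered from $c$ to $v$.

Insert (A.2) into (A.1). The integral over $v$ removes one delta function with unit Jacobian. At order $\hbar^{m-1}$ we obtain an integral over $u_1,\dots,u_m$ in the sector between $a$ and $c$, ordered by angle, with $\sum_iu_i=a+b+c$. The integrand is multilinear in $x_i=x(u_i)\in\mathfrak h_{-u_i}$.

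Call a configuration *generic* if two disjoint nonempty subsets of $\{a,b,c,-u_1,\dots,-u_m\}$ have parallel sums only when they are complementary. The other configurations have measure zero. By continuity in $a,b,c$, it is enough to show that the integrand vanishes at generic configurations.

**Transport.** Introduce commuting parameters $\eta_i$ with $\eta_i^2=0$. Each $g_i=1+\eta_i\,\mathrm{ad}\,x_i$ is an automorphism preserving $\langle\,,\rangle$. Let $\theta_i$ be the angle of $u_i$.

For $\theta<\theta'$, let $U(\theta',\theta)$ be the product of the $g_i$ with $\theta<\theta_i<\theta'$, with larger angles on the left. Put $U(\theta,\theta')=U(\theta',\theta)^{-1}$. Define $C(\theta)=U(\theta,\theta_c)C_c$ and

$$
\xi_C(v)=\mathrm{sgn}(\theta_v-\theta_c)\times\big(\text{the component of }C(\theta_v)\text{ of momentum }-v\big).
$$

Define $A(\theta)$, $B(\theta)$, $\xi_A$ and $\xi_B$ in the same way. The element $\xi_C(v)$ is nonzero for only finitely many $v$ in the sector, each of the form $\sum_{i\in I}u_i-c$. By genericity, none of these is parallel to $a$, $b$, $c$ or any $u_i$.

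Let $T(X,Y,Z)$ be the coefficient of $\eta_1\cdots\eta_m$ in $\langle[X,Y],Z\rangle$. It is totally antisymmetric and invariant under every $g_i$. By (A.2), the integrand of $\delta_C\pi(A_a,B_b)$ is

$$
I_C=\sum_{v:\ \theta_a<\theta_v<\theta_b}T\big(A(\theta_v),B(\theta_v),\xi_C(v)\big). \tag{A.3}
$$

The relations $\eta_i^2=0$ ensure that each $x_i$ occurs exactly once, in either the inner or the outer bracket.

**Telescoping.** Let $\ell_\theta$ be the line spanned by $\hat e_\theta=(\cos\theta,\sin\theta)$. Let $C^\flat(\theta)$ be the part of $C(\theta)$ whose momenta lie strictly on the other side of $\ell_\theta$ from $c$. Set $C^\flat(\theta_c)=0$, which agrees with its value near $\theta_c$. Define $A^\flat$ and $B^\flat$ likewise.

As $\theta$ increases, $C^\flat$ changes in only two ways.

1. At $\theta_i$ it is multiplied by $g_i$. Indeed, $g_i$ shifts momenta along $\ell_{\theta_i}$ and so preserves both sides of that line.
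2. A component of $C(\theta)$ crosses the line. Apart from $c$ itself, its momenta have the form $(1-\alpha)c-\beta\hat e_\theta$ with $\alpha,\beta>0$. A crossing momentum is therefore $-v$ with $\theta_v=\theta$. As $\theta$ moves away from $\theta_c$, this momentum leaves the side of $c$. So $C^\flat$ jumps by $\xi_C(v)$.

Changes of the first kind leave $T(A,B,C^\flat)$ fixed. Changes of the second kind give the terms of (A.3). The same reasoning applies to the other two terms of (A.1), and we find

$$
I_C=T(A,B,C^\flat)\Big|_{\theta_a}^{\theta_b},\qquad I_A=T(A^\flat,B,C)\Big|_{\theta_b}^{\theta_c},\qquad I_B=T(A,B^\flat,C)\Big|_{\theta_a}^{\theta_c}.
$$

Their sum is

$$
\begin{aligned}
&\big[T(A^\flat,B,C)+T(A,B^\flat,C)\big]_{\theta_c}+\big[T(A,B,C^\flat)-T(A^\flat,B,C)\big]_{\theta_b}\\
&\qquad-\big[T(A,B^\flat,C)+T(A,B,C^\flat)\big]_{\theta_a}.
\end{aligned} \tag{A.4}
$$

At $\theta_c$, the element $C(\theta_c)=C_c$ has its momentum on the line. By momentum conservation and genericity, the contributing components of $A(\theta_c)$ and $B(\theta_c)$ lie strictly on opposite sides. Since $a$ and $b$ lie on the same side, exactly one of the two components has crossed. The first bracket is therefore $T(A,B,C)|_{\theta_c}$.

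In the same way, the third bracket is $T(A,B,C)|_{\theta_a}$. These two values are equal, because $T$ is invariant under $U$.

At $\theta_b$, the contributing components of $A(\theta_b)$ and $C(\theta_b)$ lie on opposite sides, and so do $a$ and $c$. Either both components have crossed or neither has, and the middle bracket vanishes. Thus (A.4) is zero. ∎

## Appendix B. The vertex algebra and its regularized sum

### B.1 Sufficiency

Assume that $\pi'$ is Poisson. We use two standard facts.

- A Poisson bracket on $P$ extends uniquely to a vertex Poisson structure on the differential algebra generated by $P$, with $F_{(0)}G=\pi'(F,G)$ and $F_{(j)}G=0$ for $j>0$ and $F,G\in P$ [20, Proposition 2.3.1].
- A Lie conformal algebra $R$ has a mode algebra $\mathcal L=\mathcal L_{<0}\oplus\mathcal L_{\ge0}$, and $r\mapsto r_{(-1)}$ identifies $R$ with $\mathcal L_{<0}$. The vacuum module $V=U(\mathcal L)\otimes_{U(\mathcal L_{\ge0})}\mathbb C$ is a vertex algebra containing $R$, with the given products $r_{(j)}r'$ for $j\ge0$ [21]. Its modules are the smooth $\mathcal L$-modules, those in which each vector is killed by $r_{(j)}$ for large $j$.

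The vertex Poisson products preserve $\mathcal P$, since $\pi'$ has no constant term. Define

$$
(F_\Delta)_{(j)}G_{\Delta'}=(F_{(j)}G)_{\Delta+\Delta'-j-1}\quad(j\ge0),\qquad F_\Delta\cdot G_{\Delta'}=(FG)_{\Delta+\Delta'}. \tag{B.1}
$$

All terms in any one axiom carry the same subscript. Hence $R$ is a Lie conformal algebra, and each $y_{(j)}$ with $j\ge0$ is a derivation of its commutative product. Let $V$ be its vertex algebra. Then (3.2) holds, and the Poincaré–Birkhoff–Witt (PBW) theorem gives $V\cong\mathrm{Sym}(R)$. It remains to construct the sum.

**The basic sequences.** Let $\tau(F_\Delta)=F_{\Delta+d}$. For $r,r'\in R$, define

$$
S(r,r')(m)=\ :\!(\tau^mr)(\tau^{-m}r')\!:.
$$

For $y\in R$ and $j\ge0$, the commutator formula gives

$$
y_{(j)}S(r,r')=S(y_{(j)}r,r')+S(r,y_{(j)}r')+\sum_{i<j}\binom ji(y_{(i)}r)_{(j-1-i)}r'. \tag{B.2}
$$

The last term is the double contraction. It is independent of $m$, because $\tau^m$ and $\tau^{-m}$ cancel in (B.1). So $S$ is an $\mathcal L_{\ge0}$-module map from $R\otimes R$ to sequences modulo constants. It induces an $\mathcal L$-module map

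$$
\iota:\ M=U(\mathcal L)\otimes_{U(\mathcal L_{\ge0})}(R\otimes R)\longrightarrow V^{\mathbb Z}/\text{constants}.
$$

**Injectivity.** Take a nonzero element of $M\cong U(\mathcal L_{<0})\otimes R\otimes R$. Let its leading PBW part be $\sum_iW_i\otimes r_i\otimes r'_i$, with $W_i\in\mathrm{Sym}^kR$. The corresponding sequence has leading symbol

$$
\sum_iW_i\,(\tau^mr_i)(\tau^{-m}r'_i)\in\mathrm{Sym}^{k+2}R.
$$

For large $m$, the weights of the three kinds of factor lie in disjoint ranges. The symbol is then nonzero, and it involves weights that grow with $m$. So the sequence is not eventually constant, and $\iota$ is injective.

**The sum.** Multiplication $R\otimes R\to R\subset V$ is an $\mathcal L_{\ge0}$-module map, by the derivation property. It induces an $\mathcal L$-module map $\rho:M\to V$. On sequences whose class lies in $\iota(M)$, define

$$
{\sum}'=\rho\circ\iota^{-1}.
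$$

This vanishes on constants and satisfies (3.3). By the injectivity argument, no nonzero sequence in this domain has finite support. We may therefore add the finitely supported sequences, with their ordinary sums. This proves property 1 of Definition 3.2.

Shifting $m$ by one sends $S(r,r')$ to $S(\tau r,\tau^{-1}r')$. Reflecting $m$ sends it to $S(r',r)$ plus a constant. Both operations commute with $\mathcal L$ and preserve $r\cdot r'$. This proves property 2.

By (B.2), the domain of $\sum'$ is a smooth $\mathcal L$-module and hence a $V$-module. Evaluation at each $m$ and the map $\sum'$ are $\mathcal L$-module maps, so they are $V$-module maps. Thus $V$ acts termwise, and $\sum'$ commutes with every $Y_{(j)}$.

The sum commutes with $\partial$, because $\partial S(r,r')=S(\partial r,r')+S(r,\partial r')$ and $[\partial,y_{(j)}]=-j\,y_{(j-1)}$. Finally, skew-symmetry expresses $X_{(j)}Y$ as a finite combination of the sequences $\partial^i(Y_{(j+i)}X)$. This proves property 3.

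### B.2 Necessity

Suppose that the OPE is associative. The zero mode of a current is a derivation of normally ordered products and commutes with $\sum'$. By (3.3) and induction on the degree of $F\in\mathcal P\cap P$,

$$
(J(X)_\Delta)_{(0)}F_{\Delta'}=\pi'(J(X),F)_{\Delta+\Delta'-1}.
$$

The zeroth product makes $V/\partial V$ a Lie algebra. The Jacobiator of $\pi'$ on three generators, with its weight attached, therefore lies in $R\cap\partial V$. The identification $\mathrm{Sym}(R)\cong V$ commutes with $\partial$, so $R\cap\partial V=\partial R$. The Jacobiator contains no derivatives, and hence it is zero. ∎

## Appendix C. The first-order kernel

Since $K$ is the same for all theories, we may test it in case (YM) with $\mathfrak{sl}_5$. Take

$$
A=E_{12},\quad B=E_{23},\quad C=E_{34},\quad x(v)=E_{45}+\varphi(v)E_{51},
$$

where $\varphi$ is a polynomial. The Jacobi identity at order $\hbar$ is a sum of traces of five matrices. Only the cyclic order $E_{12}E_{23}E_{34}E_{45}E_{51}$ contributes.

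Use $\pi_0(C_c,x(v))=[x(v+c),C]$. Four terms are nonzero:

| Term | Value |
|---|---|
| $\pi_0(C,\pi'_1(A,B))$ | $-K_{a,b}[\varphi]$ |
| $\pi_0(A,\pi'_1(B,C))$ | $K_{b,c}[\varphi(a+\cdot)]$ |
| $\pi'_1(C,[A,B])$ | $-K_{a+b,c}[\varphi]$ |
| $\pi'_1(A,[B,C])$ | $K_{a,b+c}[\varphi]$ |

Therefore

$$
K_{a,b}[\varphi]+K_{a+b,c}[\varphi]=K_{a,b+c}[\varphi]+K_{b,c}[\varphi(a+\cdot)]. \tag{C.1}
$$

The kernel of $\pi_1$ is the integral over the oriented triangle with vertices $0,a,a+b$, and it solves (C.1). By covariance, $K_{a,b}[1]$ is a multiple of $[ab]$. After subtracting $\lambda$ times the triangle integral, we may assume that $K[1]=0$.

Suppose that $K$ kills all polynomials of degree less than $m$, where $m\ge1$. Let $\varphi$ be homogeneous of degree $m$, and put $\kappa(a,b)=K_{a,b}[\varphi]$. We have $\kappa(a,\beta a)=0$ for every scalar $\beta$, since otherwise we would obtain a nonzero covariant map from spin $m/2$ to spin $m/2+1$. Equation (C.1) becomes

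$$
\kappa(a,b)+\kappa(a+b,c)=\kappa(a,b+c)+\kappa(b,c).
$$

Define the one-form $\omega(a)=\mathrm d_c\kappa(a,c)|_{c=0}$. Differentiating in $c$ at $c=0$ gives

$$
\omega(a+b)-\omega(b)=\mathrm d_b\kappa(a,b).
$$

So $\mathrm d\omega$ is translation invariant. Its coefficient is homogeneous of degree $m\ge1$, and it must vanish. Hence $\omega=\mathrm df$, with $f$ homogeneous of degree $m+2$.

Since $\kappa(a,\beta a)=0$, the contraction of $\omega(a)$ with $a$ is zero, and Euler's identity gives $f=0$. Thus $\kappa(a,b)=\kappa(a,0)=0$. By induction the subtracted kernel vanishes, and $\pi'_1=\lambda\pi_1$. ∎
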